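\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{An elementary construction of an asymptotic Sidon basis of order 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s, S\'ark\"ozy and S\'os, Pilatte proved that some Sidon set of positive integers is an asymptotic basis of order $3$. His argument depends on Sawin's equidistribution theorems in $\mathbb{F}_q[t]$. We give a short proof in which equidistribution is replaced by the pigeonhole principle. The only facts used about the distribution of primes are Bertrand's postulate and Chebyshev's bound $\pi(x)\gg x/\log x$.
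\end{abstract}

\maketitle

\section{Introduction}

A \emph{Sidon set} is a set $S$ of positive integers in which $s_1+s_2=s_3+s_4$ holds only when $\{s_1,s_2\}=\{s_3,s_4\}$. This condition forces $S$ to be sparse. On the other hand, $S$ is an \emph{asymptotic basis of order $h$} if all but finitely many positive integers are sums of $h$ of its elements, and this requires $\gg x^{1/h}$ elements up to $x$. The two properties are incompatible for $h=2$. The next case was raised by Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS}.

\begin{problem}\label{problem}
Can a Sidon set be an asymptotic basis of order $3$?
\end{problem}

Asymptotic Sidon bases of successively smaller orders were found as follows.
\begin{center}
\begin{tabular}{c|l}
Order & Authors\\ \hline
$7$ & Deshouillers and Plagne \cite{DP}\\
$5$ & Kiss \cite{Kiss}\\
$4$ & Kiss, Rozgonyi and S\'andor \cite{KRS}; Cilleruelo \cite{CilBasis} (in a stronger form)\\
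$3$ & Pilatte \cite{Pilatte}
\end{tabular}
\end{center}
Niu \cite{Niu} has since refined Pilatte's method so that one of the three summands of $m$ is at most $m^{1-\eta}$, for a fixed $\eta>0$. Both \cite{Pilatte} and \cite{Niu} rest on work of Sawin \cite{Sawin}, which uses deep algebraic geometry. The purpose of this article is to give a self-contained, elementary solution to Problem~\ref{problem} (Theorem~\ref{thm:main}).

Ruzsa \cite{Ruzsa} built a dense Sidon set from the logarithms of the primes. In Cilleruelo's version \cite{CilInfinite}, a prime $p$ is encoded as an integer $n_p$ whose digits are the discrete logarithms of $p$ modulo auxiliary primes $q_1,\dots,q_k$. A coincidence between two sums then gives more congruences than small primes can satisfy. With such an encoding, the equation $m=n_{p_1}+n_{p_2}+n_{p_3}$ confines $p_1p_2p_3$ to one residue class modulo $q_1\cdots q_k$. To represent every $m$, one therefore seems to need products of three small primes in \emph{every} reduced class. Pilatte obtains the analogous statement in $\mathbb{F}_q[t]$ from Sawin's work.

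It is easy, however, to find many such products in a \emph{fair proportion} of the classes. The products are distinct integers of bounded size, so they cannot crowd into a few classes (Lemma~\ref{lem:popular}). This is enough if each $m$ has many independent random classes to choose from. To arrange that, we store each discrete logarithm $e$ in the form
\[
(t,\ t^2,\ e+r(t)),
\]
where the \emph{tag} $t$ lies in a finite field and $r$ is a random function. A sum of two points $(t,t^2)$ determines both tags, so the shifts $r(t)$ cancel in the proof of the Sidon property. A sum of three such points arises from many disjoint triples of tags, and each triple gives $m$ a new random class. The lowest digits have too few tags for this purpose, and we simply leave them unconstrained.

Several ingredients are borrowed. The encoding by discrete logarithms and the two inequalities that finish Lemma~\ref{lem:sidon} are due to Cilleruelo \cite{CilInfinite}. From Pilatte \cite{Pilatte} we take the plan of expanding $m$ with shifted digits and reaching it through random digits attached to disjoint triples of primes. The parabola as a Sidon set goes back to Erd\H{o}s and Tur\'an \cite{ET}, and its threefold sums appear in \cite[Section~2]{CilBasis} and \cite{KY}.

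I also do not claim the idea of tagged random shifts. I recall it, with parabolas in characteristic~$7$, from an AI-assisted Lean proof of Pilatte's theorem (Erd\H{o}s Problem~157), which I believe belongs to Boris Alexeev's \texttt{lean-proofs} collection. I have not been able to check this recollection. As I remember it, that proof also avoids Sawin's theorem, but still works with polynomials and uses character sums and a zero-free region to equidistribute primes to a smaller modulus. In the argument below, Lemma~\ref{lem:popular} and the unconstrained low digits remove the need for any equidistribution. Moreover, one digit lemma (Lemma~\ref{lem:expression}) handles all carries, so the auxiliary set of \cite[Lemma~3.1]{Pilatte} is not needed either.

\section{Notation}

The constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute. We let $C_0$ be a sufficiently large integer, on which these constants do not depend.

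Given integers $b_1,b_2,\ldots\geq 2$, every integer $n\geq 0$ has a unique expansion
\[
n=\sum_{\nu\geq 1}x_\nu\, b_1\cdots b_{\nu-1},\qquad 0\leq x_\nu<b_\nu .
\]
We call $x_\nu$ the \emph{digit} of $n$ in \emph{position} $\nu$, with respect to the base $(b_1,b_2,\ldots)$.

\section{Construction}

We begin with the two properties of the parabola mentioned above.

\begin{lemma}\label{lem:parabola}
Let $F$ be a finite field of characteristic $7$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t_1,\dots,t_4\in F$ satisfy $t_1+t_2=t_3+t_4$ and $t_1^2+t_2^2=t_3^2+t_4^2$, then $(t_3,t_4)$ is a permutation of $(t_1,t_2)$.
\item For all $\alpha,\beta\in F$, there are at least $|F|/6-3$ pairwise disjoint three-element sets $\{x,y,z\}\subset F\setminus\{0\}$ with $x+y+z=\alpha$ and $x^2+y^2+z^2=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two pairs have the same sum and the same product, so they are the roots of the same monic quadratic.

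(ii) As $(v,w)$ ranges over $F^2$, the triples
\[
(x,y,z)=\bigl(\tfrac{\alpha}{3}+v+w,\ \tfrac{\alpha}{3}+2v+4w,\ \tfrac{\alpha}{3}+4v+2w\bigr)
\]
are distinct. In characteristic $7$ they satisfy $x+y+z=\alpha$ and $x^2+y^2+z^2=\alpha^2/3-vw$. Each $v\neq0$ therefore gives an ordered solution. A repeated coordinate must be a root of the quadratic $2x^2+(\alpha-2x)^2-\beta$, so at most $6$ ordered solutions have one. The others give at least $(|F|-7)/6$ three-element sets. By (i), two such sets with a common element coincide. Finally, discard the set containing $0$, if there is one.
\end{proof}

\begin{definition}[$q_i$, $F_i$, $G_i$]
For $i\geq1$, use Bertrand's postulate to choose a prime $q_i$ with $2^{i^2}<q_i<2^{i^2+1}$. Fix a discrete logarithm, that is, an isomorphism $\ind_i\colon(\Z/q_i\Z)^\times\to\Z/(q_i-1)\Z$. Let $F_i$ be the field with $7^i$ elements, and let $G_i$ be the additive group
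\[
G_i:=F_i\times F_i\times\Z/(q_i-1)\Z .
\]
\end{definition}

Note that
\begin{equation}\label{eq:sizes}
\log_2(q_1\cdots q_k)=k^3/3+O(k^2).
\end{equation}

After choosing a basis of $F_i$ over $\Z/7\Z$, we regard $G_i$ as a product of $2i+1$ cyclic groups. List the orders of these factors for $G_1$, then for $G_2$, and so on:
\[
(N_1,N_2,\ldots):=(\,\underbrace{7,\,7,\,q_1-1}_{\text{block }1},\ \underbrace{7,\,7,\,7,\,7,\,q_2-1}_{\text{block }2},\ \ldots).
\]
We write integers in the base $(8N_1,8N_2,\ldots)$, with the positions grouped into \emph{blocks} as shown. The digits of $n$ vanish beyond block $k$ exactly when
\[
n<B_k:=\prod_{i\leq k}8^{2i+1}|G_i|=2^{O(k^3)}.
\]

\begin{definition}[Admissible integers, $\phi_i$]
An integer $n\geq0$ is \emph{admissible} if, for every $\nu$, its digit in position $\nu$ is less than $4N_\nu$. Reducing each digit in block $i$ modulo the corresponding $N_\nu$ gives an element $\phi_i(n)\in G_i$.
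\end{definition}

No carries occur when two admissible integers are added. Hence, for admissible $n_1,\dots,n_4$ and every $i$,
\begin{equation}\label{eq:nocarry}
n_1+n_2=n_3+n_4\quad\Longrightarrow\quad\phi_i(n_1)+\phi_i(n_2)=\phi_i(n_3)+\phi_i(n_4).
\end{equation}

For $k\geq C_0$, put
\[
\PP_k:=\bigl\{p\text{ prime}: 2^{(k-1)^3/8}<p\leq 2^{k^3/8}\bigr\},\qquad W_k:=\bigl\{i\in\Z:\sqrt{k}<i\leq k\bigr\},
\]
and let $\PP:=\bigcup_{k\geq C_0}\PP_k$. As $C_0$ is large, every $p\in\PP_k$ exceeds $q_k$, so $\ind_i(p)$ is defined for all $i\leq k$.

\begin{definition}[$r_i$, $\Omega_p$, $n_p$, $S$]\label{def:S}
We make two rounds of random choices.
\begin{itemize}
\item For all $i\geq1$ and $t\in F_i\setminus\{0\}$, choose the \emph{shifts} $r_i(t)\in\Z/(q_i-1)\Z$ uniformly and independently. Set $r_i(0):=0$.
\item For $p\in\PP_k$, let $\Omega_p$ be the set of admissible $n<B_{k+1}$ such that
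\[
\phi_i(n)\in\bigl\{\bigl(t,\ t^2,\ \ind_i(p)+r_i(t)\bigr): t\in F_i\setminus\{0\}\bigr\}\qquad\text{for all } i\in W_k.
\]
Given the shifts, choose $n_p\in\Omega_p$ uniformly, independently for each $p\in\PP$.
\end{itemize}
Our set is $S:=\{n_p:p\in\PP\}$.
\end{definition}

An element of $\Omega_p$ has $4^{2i+1}(7^i-1)$ possibilities for each block $i\in W_k$. It has $4^{2i+1}7^{2i}(q_i-1)$ possibilities for each unconstrained block, namely for $i\leq\sqrt k$ and $i=k+1$. Thus $\Omega_p$ is a nonempty set of positive integers, and
\begin{equation}\label{eq:Omega}
|\Omega_p|\leq 2^{O(k^2)}\,q_{k+1}\prod_{i\leq\sqrt k}q_i=2^{O(k^2)}\qquad(p\in\PP_k).
\end{equation}

\section{Sidon property}

\begin{lemma}\label{lem:sidon}
For every outcome of the random choices, the equation $n_{p_1}+n_{p_2}=n_{p_3}+n_{p_4}$ with $p_1,\dots,p_4\in\PP$ implies $\{p_1,p_2\}=\{p_3,p_4\}$.
\end{lemma}

\begin{proof}
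Consider a counterexample, with $p_j\in\PP_{k_j}$, labelled so that $k_1\geq k_2$ and $k_3\geq k_4$. If $p_1=p_3$, then $n_{p_2}=n_{p_4}$ and $p_2\neq p_4$, so $(p_2,p_2,p_4,p_4)$ is also a counterexample. We may therefore assume that $p_1\neq p_3$. By unique factorisation, we also have $p_1p_2\neq p_3p_4$.

Put $k:=\max(k_1,k_3)$ and $l:=\max(k_2,k_4)$. Let $i\in W_k$ be different from $k_1+1,\dots,k_4+1$. For each $j$, either $i\leq k_j$, in which case $i\in W_{k_j}$, or $i\geq k_j+2$, in which case block $i$ of $n_{p_j}$ vanishes. So we can write
\[
\phi_i(n_{p_j})=\bigl(t_j,\ t_j^2,\ \ind_i(u_j)+r_i(t_j)\bigr),
\]
where $t_j\neq0$ and $u_j=p_j$ in the first case, while $t_j=0$ and $u_j=1$ in the second. By \eqref{eq:nocarry} and Lemma~\ref{lem:parabola}(i), $(t_3,t_4)$ is a permutation of $(t_1,t_2)$. The shifts therefore cancel from the third coordinate of \eqref{eq:nocarry}, leaving
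\[
u_1u_2\equiv u_3u_4\pmod{q_i}.
\]
There are two cases.
\begin{itemize}
\item If $i\leq l$, one of the pairs $(t_1,t_2)$, $(t_3,t_4)$ has no zero entry, and hence neither has. Thus $q_i\mid p_1p_2-p_3p_4$.
\item If $i>l$, then $t_2=t_4=0$. Hence $t_1=t_3$, and this element is nonzero because $i\leq k$. Thus $q_i\mid p_1-p_3$.
\end{itemize}
The indices $i\leq k$ that we left out are those up to $\sqrt k$ and at most four others, and the corresponding primes $q_i$ have product $2^{O(k^2)}$. By \eqref{eq:sizes}, it follows that
\begin{align*}
\frac{l^3}{3}-O(k^2)&\leq\log_2|p_1p_2-p_3p_4|\leq\frac{k^3+l^3}{8},\\
\frac{k^3-l^3}{3}-O(k^2)&\leq\log_2|p_1-p_3|\leq\frac{k^3}{8}.
\end{align*}
The first line gives $l^3\leq\frac35k^3+O(k^2)$, and the second gives $l^3\geq\frac58k^3-O(k^2)$. Since $\frac35<\frac58$ and $k\geq C_0$, this is a contradiction.
\end{proof}

\section{Asymptotic basis of order 3}

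The first lemma converts the equation $n_1+n_2+n_3=m$ into separate equations in the groups~$G_i$.

\begin{lemma}\label{lem:expression}
For every integer $m\geq1$, there are $k\geq0$ and $g_1\in G_1,\dots,g_k\in G_k$ with the following property. Given any decompositions $g_i=h_{i,1}+h_{i,2}+h_{i,3}$ in $G_i$ for $i\leq k$, there are admissible $n_1,n_2,n_3<B_{k+1}$ such that
\[
n_1+n_2+n_3=m\qquad\text{and}\qquad\phi_i(n_j)=h_{i,j}\quad(i\leq k,\ j=1,2,3).
\]
In particular, $m<3B_{k+1}$.
\end{lemma}

\begin{proof}
Start from $m_1:=m$. As long as $m_\nu\geq10N_\nu$, let $y_\nu$ be the integer in $[2N_\nu,10N_\nu)$ congruent to $m_\nu$ modulo $8N_\nu$, and put $m_{\nu+1}:=(m_\nu-y_\nu)/(8N_\nu)$. The $m_\nu$ are positive and decreasing, so we reach a position $J$ with $m_J<10N_J$. With $y_J:=m_J$, we have
\[
m=\sum_{\nu\leq J}y_\nu\,(8N_1)\cdots(8N_{\nu-1}).
\]
Let $k+1$ be the block containing $J$. For $i\leq k$, let $g_i$ have the coordinates $y_\nu\bmod N_\nu$, where $\nu$ runs through block $i$.

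We obtain the digits of $n_1,n_2,n_3$ by splitting each $y_\nu$ into three integers in $[0,4N_\nu)$. For $\nu=J$, this is possible because $y_J\leq3(4N_J-1)$. For $\nu<J$, take $x_1,x_2,x_3\in[0,N_\nu)$ with $x_1+x_2+x_3\equiv y_\nu\pmod{N_\nu}$. If $\nu$ lies in a block $i\leq k$, we choose them to represent the corresponding coordinates of $h_{i,1},h_{i,2},h_{i,3}$. Then $y_\nu-x_1-x_2-x_3=cN_\nu$ for an integer $c$ with $-1<c<10$. Write $c=c_1+c_2+c_3$ with $c_j\in\{0,1,2,3\}$, and give $n_j$ the digit $x_j+c_jN_\nu$.
\end{proof}

We next count products of three primes. Given $k\geq C_0$, let $M:=\prod_{i\in W_k}q_i$. For $u\in(\Z/M\Z)^\times$, let $\E(u)$ be the family of three-element subsets of $\PP_k$ whose product is $u$ modulo $M$. Call $u$ \emph{popular} if $|\E(u)|\geq2^{k^3/25}$.

\begin{lemma}\label{lem:popular}
Let $k$ be sufficiently large.
\begin{enumerate}[label=\textup{(\roman*)}]
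\item For each $u$, the members of $\E(u)$ are pairwise disjoint.
\item At least $M/k^{10}$ classes $u\in(\Z/M\Z)^\times$ are popular.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=2^{k^3/8}$. By \eqref{eq:sizes} we have $M=2^{k^3/3+O(k^2)}$, so $X^2<M$ and $X^3/M=2^{k^3/24+O(k^2)}$.

(i) If $\{p,p_1,p_2\}$ and $\{p,p_3,p_4\}$ lie in $\E(u)$, then $p_1p_2\equiv p_3p_4\pmod M$. Both products are less than $M$, so they are equal and the two sets coincide.

(ii) Chebyshev's bound gives $|\PP_k|\geq\pi(X)-2^{(k-1)^3/8}\gg X/k^3$. So $\PP_k$ has $\gg X^3/k^9$ three-element subsets. Their products are distinct integers in $[1,X^3]$, all coprime to $M$. The unpopular classes together contain at most $2^{k^3/25}M=o(X^3/k^9)$ of these products, and any one class contains at most $X^3/M+1\leq 2X^3/M$. Hence there are $\gg M/k^9$ popular classes.
\end{proof}

\begin{lemma}\label{lem:individual}
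For all sufficiently large $m$, we have $\Prob(m\notin S+S+S)\leq m^{-2}$.
\end{lemma}

\begin{proof}
Take $k$ and $g_i=(\alpha_i,\beta_i,\gamma_i)$ from Lemma~\ref{lem:expression}. Since $m<3B_{k+1}$, the integer $k$ is large and $\log m\ll k^3$. It therefore suffices to bound the probability by $2e^{-k^4}$.

We first use the randomness of the shifts. Let $L:=k^{14}$. For $i\in W_k$ we have $|F_i|>7^{\sqrt k}\geq6(L+3)$. By Lemma~\ref{lem:parabola}(ii), we can fix pairwise disjoint three-element sets $T_{i,1},\dots,T_{i,L}\subset F_i\setminus\{0\}$, depending only on $m$, each with sum $\alpha_i$ and sum of squares $\beta_i$. For $1\leq s\leq L$, the Chinese remainder theorem defines a class $u_s\in(\Z/M\Z)^\times$ by
\begin{equation}\label{eq:us}
\ind_i(u_s)=\gamma_i-\sum_{t\in T_{i,s}}r_i(t)\qquad(i\in W_k).
\end{equation}
Each right-hand side is uniformly distributed, and different pairs $(i,s)$ involve disjoint sets of shifts. Hence $u_1,\dots,u_L$ are independent and uniform in $(\Z/M\Z)^\times$. By Lemma~\ref{lem:popular}(ii), the probability that none of them is popular is at most
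\begin{equation}\label{eq:first}
(1-k^{-10})^L\leq e^{-k^4}.
\end{equation}

Now condition on the shifts, and suppose that some $u_s$ is popular. Fix such an $s$ and write $T_{i,s}=\{t_{i,1},t_{i,2},t_{i,3}\}$. Let $\{p_1,p_2,p_3\}\in\E(u_s)$. For $i\in W_k$, the three elements
\[
h_{i,j}:=\bigl(t_{i,j},\ t_{i,j}^2,\ \ind_i(p_j)+r_i(t_{i,j})\bigr)\qquad(j=1,2,3)
\]
have sum $g_i$, by \eqref{eq:us} and the choice of $T_{i,s}$. For $i\leq\sqrt k$, use the decomposition $g_i=g_i+0+0$. Lemma~\ref{lem:expression} then provides $n_j\in\Omega_{p_j}$ with $n_1+n_2+n_3=m$. By \eqref{eq:Omega}, the event $n_{p_1}+n_{p_2}+n_{p_3}=m$ thus has conditional probability at least $2^{-O(k^2)}$.

As $\{p_1,p_2,p_3\}$ ranges over $\E(u_s)$, these events are conditionally independent by Lemma~\ref{lem:popular}(i). The conditional probability that all of them fail is at most
\begin{equation}\label{eq:second}
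\bigl(1-2^{-O(k^2)}\bigr)^{|\E(u_s)|}\leq\exp\bigl(-2^{k^3/25-O(k^2)}\bigr)\leq e^{-k^4}.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Almost surely, the set $S$ of Definition~\ref{def:S} is both a Sidon set and an asymptotic basis of order $3$. In particular, a set with both properties exists.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sidon} shows that $S$ is a Sidon set for every outcome. By Lemma~\ref{lem:individual}, the series $\sum_{m\geq1}\Prob(m\notin S+S+S)$ converges. The Borel--Cantelli lemma then shows that, almost surely, only finitely many positive integers lie outside $S+S+S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CilInfinite} J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math. \textbf{255} (2014), 474--486.

\bibitem{CilBasis} J. Cilleruelo, \emph{On Sidon sets and asymptotic bases}, Proc. London Math. Soc. (3) \textbf{111} (2015), 1206--1230.

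\bibitem{DP} J.-M. Deshouillers and A. Plagne, \emph{A Sidon basis}, Acta Math. Hungar. \textbf{123} (2009), 233--238.

\bibitem{ESS} P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os, \emph{On additive properties of general sequences}, Discrete Math. \textbf{136} (1994), 75--99.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{Kiss} S. Z. Kiss, \emph{On Sidon sets which are asymptotic bases}, Acta Math. Hungar. \textbf{128} (2010), 46--58.

\bibitem{KRS} S. Z. Kiss, E. Rozgonyi and C. S\'andor, \emph{On Sidon sets which are asymptotic bases of order $4$}, Funct. Approx. Comment. Math. \textbf{51} (2014), 393--413.

\bibitem{KY} W. Kuo and S. Yamagishi, \emph{Sidon basis in polynomial rings over finite fields}, arXiv:1510.07000.

\bibitem{Niu} W. Niu, \emph{An asymptotic Sidon basis of order $3-\eta$}, arXiv:2607.11351.

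\bibitem{Pilatte} C. Pilatte, \emph{A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order $3$}, Compos. Math. \textbf{160} (2024), 1418--1432; arXiv:2303.09659.

\bibitem{Ruzsa} I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory \textbf{68} (1998), 63--71.

\bibitem{Sawin} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\mathbb{F}_q[t]$}, Acta Math. \textbf{233} (2024), 285--418.

\end{thebibliography}

\end{document}
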